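\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nn}{\mathcal{N}_n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\wick}[1]{{:}#1{:}}
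\newcommand{\Law}{\xrightarrow{\ \mathrm{law}\ }}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\proj}{proj}

\title{\normalsize\textbf{FLUCTUATIONS OF TORAL NODAL SETS AT ALL SCALES\\ AND WIGMAN'S PHASE TRANSITION}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The total nodal length of an arithmetic random wave on the $2$-torus has non-Gaussian fluctuations. In a disc only slightly larger than the wavelength, it obeys Berry's Gaussian law instead. Wigman conjectured that the change occurs at a critical logarithmic power above the Planck scale. We prove this conjecture and show that the critical exponent is $\frac12\log 2$. More precisely, for almost all energy levels we determine the asymptotic variance and the limiting distribution at every scale above the wavelength. The transition takes place at about $\mathcal N\sqrt{\log\mathcal N}$ wavelengths, where $\mathcal N$ is the dimension of the eigenspace. In this window the normalised nodal measure converges to a white noise plus an independent non-Gaussian multiple of Lebesgue measure.

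\medskip\noindent\textbf{Keywords:} Arithmetic random waves, Nodal length, Phase transition, Wiener chaos, Quasi-correlations, Gaussian primes.\\
\textbf{AMS MSC:} 60G60, 60F05, 58J50, 11P21.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}
Arithmetic random waves (ARWs) are the Gaussian Laplace eigenfunctions of the flat torus. In dimensions two and three, the fluctuations of their nodal volumes are well understood \cite{KKW,MPRW,BM,Cam,Not}. The second Wiener chaos vanishes, the fourth one dominates, and the limit is not Gaussian. Notarnicola \cite{Not} derives the vanishing from a general cancellation principle, which also applies to Berry's Euclidean random wave. For Berry's wave, however, the limit is Gaussian.

Berry's wave is the local limit of ARWs. The two kinds of behaviour must therefore be separated by a transition in the size of the observation window. Locating and describing it amounts to finding the range of validity of Berry's model for nodal statistics. This paper solves that problem on the two-dimensional torus.

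\paragraph{Notation.}
We identify $\R^2$ with $\mathbb C$ and write $u\cdot v$ for the scalar product. The symbols $A\ll B$ and $A=O(B)$ mean $|A|\le CB$, where $C$ may depend on the test function but not on the energy or the scale. We write $o_{L^2}(c)$ for a random variable whose $L^2$ norm is $o(c)$. Throughout, $\cE$ is an exponential variable of mean one. It is independent of a standard Gaussian variable $Z$ and of a white noise $\mathcal W$ on $\R^2$.

\subsection{The model and relevant existing results}
Let $S$ be the set of positive integers that are sums of two squares, and let $S(X)=S\cap[1,X]$. All densities are relative to $S$. For $n\in S$ put
\[
\Lambda_n=\{\lambda\in\Z^2:|\lambda|^2=n\},\qquad \Nn=\#\Lambda_n,\qquad E_n=4\pi^2n .
\]
The ARW of energy $E_n$ is
\[
T_n(x)=\Nn^{-1/2}\sum_{\lambda\in\Lambda_n}a_\lambda e^{2\pi i\lambda\cdot x},
\]
where the $a_\lambda$ are standard complex Gaussians, independent apart from $a_{-\lambda}=\overline{a_\lambda}$. We regard $T_n$ as a periodic function on $\R^2$.

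The typical size of $\Nn$ is classical. Let $n$ be uniform in $S(X)$. The Selberg--Delange method \cite[Ch.~II.5]{Ten} gives $\E(\Nn/4)^{it}=(C(t)+o(1))(\log X)^{(2^{it}-1)/2}$ uniformly for $|t|\le1$, with $C$ continuous and $C(0)=1$. Hence
\begin{equation}\label{EK}
\frac{\log\Nn-A_0\log\log X}{\log 2\,\sqrt{\frac12\log\log X}}\Law Z,\qquad A_0:=\frac{\log2}{2}=0.3465\ldots
\end{equation}

\paragraph{The whole torus.}
Let $L_n$ be the total nodal length of $T_n$, and let $\widetilde L_n$ be its centred and normalised version. By Krishnapur, Kurlberg and Wigman \cite{KKW} and Marinucci, Peccati, Rossi and Wigman \cite{MPRW}, along a sequence of density one,
\[
\Var L_n\sim\frac{E_n}{512\,\Nn^2},\qquad \widetilde L_n\Law1-\cE .
\]

\paragraph{Shrinking discs.}
Let $L_n(s)$ be the nodal length in a disc of radius $s\le\frac12$, and put $R=s\sqrt{E_n}$. For Berry's wave, the corresponding variance is asymptotic to $s^2\log R/256$ and the fluctuations are Gaussian as $R\to\infty$ \cite{Ber,NPR}. We call this behaviour \emph{Berry's law}. For ARWs, the following is known along sequences of density one.
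\begin{itemize}
\item Benatar, Marinucci and Wigman \cite{BMW} proved that $L_n(s)$ is asymptotically fully correlated with $L_n$ for $s>n^{-1/2+\varepsilon}$.
\item Sartori \cite{Sar} extended this to $s=(\log n)^A/\sqrt n$ with $A>\frac{29}{6}\log2\approx3.35$. He also gave evidence for an intermediate regime.
\item Dierickx, Nourdin, Peccati and Rossi \cite{DNPR} proved Berry's law for $s=(\log n)^A/\sqrt n$ with $0<A<\frac1{18}\log\frac\pi2\approx0.025$.
\end{itemize}
Wigman conjectured that a single critical exponent separates the two behaviours; see \cite{DNPR,Sar}.

\subsection{Our main results}
A \emph{test function} is a bounded, compactly supported Borel function $\varphi:\R^2\to\R$ of bounded variation. For $s>0$ define
\[
L_n(\varphi;s)=\int_{T_n^{-1}(0)}\varphi(x/s)\,d\mathcal H^1(x).
\]
Its mean is $s^2\sqrt{E_n/8}\int\varphi$. The fluctuations involve a local size $b$ and a global size $g$, given by
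\[
b^2=\frac{s^2\log R}{256\pi},\qquad g^2=\frac{s^4E_n}{512\,\Nn^2},\qquad R=s\sqrt{E_n}.
\]

\begin{Thm}\label{Main}
There is a set $S'\subset S$ of density one with the following property. Let $n\to\infty$ in $S'$, let $s=s_n>0$ be any sequence with $R\to\infty$, and let $\varphi$ be a test function.
\begin{enumerate}[label=\rm(\roman*)]
\item (Asymptotic variance)
\[
\Var L_n(\varphi;s)=b^2\int\varphi^2+g^2\Big(\int\varphi\Big)^2+o(b^2+g^2).
\]
\item (Correlation with the total length)
\[
\Cov\big(L_n(\varphi;s),\widetilde L_n\big)=g\int\varphi+o(b+g).
\]
\item (Asymptotic distribution) If $g^2/(b^2+g^2)\to\theta\in[0,1]$, then
\[
\frac{L_n(\varphi;s)-\E L_n(\varphi;s)}{\sqrt{b^2+g^2}}\Law\sqrt{1-\theta}\;\mathcal W(\varphi)+\sqrt\theta\,(1-\cE)\int\varphi .
\]
The convergence holds jointly for finitely many test functions, and jointly with $\widetilde L_n\Law1-\cE$.
\end{enumerate}
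\end{Thm}

For discs the theorem reads as follows.

\begin{Cor}[Wigman's conjecture]\label{Disc}
Let $n\to\infty$ in $S'$, with $s\le\frac12$ and $R\to\infty$. Then
\[
\Var L_n(s)\sim\frac{s^2\log R}{256}+\frac{\pi^2s^4E_n}{512\,\Nn^2}.
\]
If $R/(\Nn\sqrt{\log\Nn})\to c\in[0,\infty]$ and $\vartheta=\pi^2c^2/(2+\pi^2c^2)\in[0,1]$, then
\[
\Corr(L_n(s),L_n)\to\sqrt\vartheta,\qquad
\frac{L_n(s)-\E L_n(s)}{\sqrt{\Var L_n(s)}}\Law\sqrt{1-\vartheta}\,Z+\sqrt\vartheta\,(1-\cE).
\]
In particular, for $s=(\log n)^A/\sqrt n$:
\begin{enumerate}[label=\rm(\roman*)]
\item if $0<A<\frac12\log2$, then Berry's law holds and $L_n(s)$ is asymptotically independent of $L_n$;
\item if $A>\frac12\log2$, then $L_n(s)$ is asymptotically fully correlated with $L_n$;
\item if $A=\frac12\log2$, then each of these behaviours occurs on a set of density $\frac12$.
\end{enumerate}
\end{Cor}

\paragraph{Some remarks.}
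\textbf{(a)} One set $S'$ serves for all scales. Intermediate behaviour occurs exactly when $R\asymp\Nn\sqrt{\log\Nn}$. This window is invisible at the level of the exponent $A$.

\textbf{(b)} The critical scale has a simple heuristic explanation. In units of the wavelength, the covariance of $T_n$ is the Bessel function $J_0$ plus an error of typical size $\Nn^{-1/2}$. Its fourth moment on a disc of radius $R$ should therefore be about $\frac3\pi\log R+3\pi R^2/\Nn^2$. At the critical scale the error is already larger than $J_0$ on most of the disc. Accordingly, our proof does not use a coupling with Berry's wave.

\textbf{(c)} For every $n\in S$ we have $\Var L_n(\varphi;s)\ge(1-4/\Nn)\,g^2(\int\varphi)^2$; see Remark \ref{Lower}. So no sequence with $\Nn\to\infty$ satisfies Berry's law beyond the critical scale.

\textbf{(d)} On the $3$-torus of \cite{Not}, the same heuristic suggests a transition near $s=n^{-1/6}$. We do not prove this. Our arithmetic input uses unique factorisation in $\Z[i]$.

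\subsection{Further connection with literature}
The use of Wiener chaos for toral nodal lengths comes from \cite{MPRW}, and the treatment of higher chaoses follows \cite{PR}. The role of the fourth Hermite polynomial in the Gaussian regime was identified in \cite{MRW}. The white-noise limit for Berry's wave is due to Peccati and Vidotto \cite{PV}.

The full-correlation results of \cite{BMW,Sar} work by excluding small non-zero sums of lattice points, called \emph{quasi-correlations}. At the critical scale such sums are abundant, and they carry the Gaussian part of the limit. We show that almost all of those that matter consist of four nearly collinear points. Cutting the circle into arcs, in the spirit of the C\'ordoba--Fefferman $L^4$ argument, then turns their contribution into a sum of independent variables.

To count quasi-correlations we replace the arguments of Gaussian primes by independent uniform angles. This heuristic underlies the work of Erd\H{o}s and Hall \cite{EH} on discrepancy and of Kurlberg and Lester \cite{KL} on spacings.

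\subsection{Plan of the paper}
Section \ref{Sec2} defines good energy levels and states their properties. Section \ref{Sec3} proves Theorem \ref{Main} and Corollary \ref{Disc}. Appendices \ref{AppA}--\ref{AppC} contain the estimates on lattice points, and Appendix \ref{AppD} treats the higher chaoses.

\section{Wiener chaos and quasi-correlations}\label{Sec2}
From now on we write $N=\Nn$ and $\Lambda=\Lambda_n/\sqrt n$. We work with the rescaled field
\[
f(x)=T_n(x/\sqrt{E_n})=N^{-1/2}\sum_{u\in\Lambda}a_ue^{iu\cdot x}.
\]
It satisfies the Helmholtz equation with eigenvalue one. Since $i\Lambda=\Lambda$, the vector $(f,\sqrt2\nabla f)$ is standard Gaussian at each point.

\subsection{Preliminaries on Wiener chaos}
We denote by $\proj_q$ the projection on the $q$-th Wiener chaos, and we denote Wick products by colons. We use two standard facts \cite{Jan}.

First, every $X$ in the $q$-th chaos satisfies the hypercontractive bound
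\begin{equation}\label{hyp}
\E|X|^4\le C_q(\E|X|^2)^2 .
\end{equation}
Second, let $U,V$ be jointly Gaussian standard vectors whose cross-covariance has operator norm $\rho$. If $h(U)$ lies in the $q$-th chaos, then
\begin{equation}\label{geb}
|\E\,h(U)h(V)|\le\rho^q\,\E\,h(U)^2 .
\end{equation}

\subsection{Good energy levels}
Let $\mu$ be the uniform probability measure on $\Lambda$, and let $\nu$ be the uniform probability measure on the circle. For $m\ge1$, let $\cA_m$ be the partition of the circle into the $m$ \emph{double arcs}
\[
\{e^{it}:t\in[j\pi/m,(j+1)\pi/m)+\pi\Z\},\qquad 0\le j<m .
\]
For a double arc $\alpha$, define the real functions
\[
r_\alpha(y)=\int_\alpha e^{iu\cdot y}\mu(du),\qquad J_\alpha(y)=\int_\alpha e^{iu\cdot y}\nu(du),\qquad\Delta_\alpha=r_\alpha-J_\alpha .
\]
We drop the index when $m=1$. Thus $r$ is the covariance of $f$, and $J(y)=J_0(|y|)$.

Recall that $J_0(t)=\sqrt{2/(\pi t)}\cos(t-\pi/4)+O(t^{-3/2})$. It follows that $\int J^6<\infty$. It also follows that, for continuous $A$ with $A(y)\ll e^{-|y|}$,
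\begin{equation}\label{J4}
\int A(y/R)J(y)^4\,dy=\Big(\frac3\pi A(0)+o(1)\Big)\log R\qquad(R\to\infty).
\end{equation}

Put $\av{F}{R}=\int_{\R^2}e^{-|y|/R}F(y)\,dy$. This weight has a positive Fourier transform:
\begin{equation}\label{FT}
\av{e^{i\xi\cdot y}}{R}=2\pi R^2(1+R^2|\xi|^2)^{-3/2}.
\end{equation}
For $\bu\in\Lambda^4$ write $\Sigma\bu=u_1+u_2+u_3+u_4$. For $\cU\subset\Lambda^4$ define the weighted count of quasi-correlations
\[
Q_R(\cU)=\frac{2\pi R^2}{N^4}\sum_{\bu\in\cU}(1+R^2|\Sigma\bu|^2)^{-3/2}.
\]
Writing $\alpha^4$ for $(\alpha\cap\Lambda)^4$, we have $Q_R(\alpha^4)=\av{r_\alpha^4}{R}$. By \eqref{FT},
\begin{equation}\label{mono}
R^{-2}Q_R(\cU)\quad\text{and}\quad R^{-2}\av{r^6}{R}\quad\text{are non-increasing in }R .
\end{equation}

We distinguish three sets of quadruples:
\begin{itemize}
\item $\cD$ consists of the $3N^2-3N$ permutations of quadruples $(u,-u,v,-v)$;
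\item $\cS_m=\bigcup_{\alpha\in\cA_m}\alpha^4$ consists of the quadruples lying in one double arc;
\item $\cO_m=\Lambda^4\setminus(\cD\cup\cS_m)$ consists of all the others.
\end{itemize}
Finally, set
\[
\tau_R=\log R+\frac{R^2}{N^2},\qquad R_*=N\log N,\qquad m_*=\lceil(\log N)^2\rceil .
\]

\begin{Def}\label{Good}
The level $n$ is \emph{good} if the following conditions hold.
\begin{enumerate}[label=(G\arabic*)]
\item $\sum_{\alpha\in\cA_m}\av{\Delta_\alpha^4}{\sqrt N}\le N^{-1/100}$ for all $1\le m\le\log N$.
\item $\av{\Delta^4}{N}+\sum_{\alpha\in\cA_{m_*}}\av{\Delta_\alpha^4}{R_*}\le\log\log N$.
\item $Q_R(\cO_{m_*})\le\tau_R(\log N)^{-1/5}$ for all $N\le R\le R_*$.
\item $\av{\Delta^6}{R_*}\le1$.
\end{enumerate}
\end{Def}

The following arithmetic theorem is proved in Appendices \ref{AppB} and \ref{AppC}.

\begin{Thm}\label{Arith}
The good levels have density one in $S$.
\end{Thm}

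The four conditions control every scale, as the next statement shows. It is proved in Appendix \ref{AppA}.

\begin{Prop}\label{Cons}
Consider a sequence of good levels with $N\to\infty$, and let $R\to\infty$. Take $m=\lfloor\log R\rfloor$ if $R\le\sqrt N$, and $m=m_*$ otherwise. Then:
\begin{enumerate}[label=\rm(\alph*)]
\item $\max_{\alpha\in\cA_m}\av{r_\alpha^4}{R}=o(\tau_R)$, and for $A$ as in \eqref{J4},
\[
\sum_{\alpha\in\cA_m}\int A(y/R)\,r_\alpha(y)^4\,dy=\frac3\pi A(0)\log R+o(\tau_R);
\]
\item $Q_R(\cO_m)=o(\tau_R)$ and $\av{r^4}{R}\ll\tau_R$;
\item $\av{r^6}{R}=o(\tau_R)$;
\item $\mu\to\nu$ weakly, and in particular $\max_{\alpha\in\cA_m}\mu(\alpha)\to0$.
\end{enumerate}
\end{Prop}

\section{Proof of Theorem \ref{Main}}\label{Sec3}
Let $S'$ be the set of good $n$ with
\[
|\log\Nn-A_0\log\log n|\le(\log\log n)^{2/3}.
\]
It has density one by Theorem \ref{Arith} and \eqref{EK}. In this section $n\to\infty$ in $S'$, $R\to\infty$, and $m$ is as in Proposition \ref{Cons}. The index $\alpha$ runs over $\cA_m$.

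\subsection{The proof}

\subsubsection{Wiener--It\^o chaos decomposition}
Put $\cL(\phi)=\int_{f^{-1}(0)}\phi\,d\mathcal H^1$ and $\varphi_R(x)=\varphi(x/R)$. Then $L_n(\varphi;s)=E_n^{-1/2}\cL(\varphi_R)$. The natural size of the fluctuations of $\cL(\varphi_R)$ is $\sigma$, where
\[
\sigma^2:=E_n(b^2+g^2)=\frac{R^2\log R}{256\pi}+\frac{R^4}{512N^2}\asymp R^2\tau_R .
\]

The chaos expansion of the nodal length \cite{MPRW,BMW} reads
\begin{equation}\label{chaos}
\proj_q\cL(\phi)=\int\phi(x)\,h_q\big(f(x),\sqrt2\nabla f(x)\big)\,dx .
\end{equation}
Here $h_q$ is the part of degree $q$ in the formal Hermite expansion of $\delta_0(f)|\nabla f|$. The formula is obtained for continuous $\phi$ by approximating $\delta_0$. It extends to bounded Borel $\phi$ with compact support by dominated convergence.

The $h_q$ are found by multiplying the expansions
\begin{align*}
\delta_0(f)&=\frac1{\sqrt{2\pi}}\Big(1-\frac12\wick{f^2}+\frac18\wick{f^4}-\cdots\Big),\\
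|\nabla f|&=\frac{\sqrt\pi}2\Big(1+\frac12\wick{|\nabla f|^2}-\frac1{16}\wick{|\nabla f|^4}+\cdots\Big).
\end{align*}
The second is the Laguerre expansion of the square root of the exponential variable $|\nabla f|^2$. The odd terms vanish, and
\begin{equation}\label{h24}
h_2=\frac{|\nabla f|^2-f^2}{4\sqrt2},\qquad h_4=\frac{\wick{\,2f^4-4f^2|\nabla f|^2-|\nabla f|^4\,}}{32\sqrt2}.
\end{equation}
The terms in the first expansion have bounded $L^2$ norms, and $|\nabla f|\in L^2$. Hence $\sup_q\|h_q\|_{L^2}<\infty$.

As in the cancellation principle of \cite{Not}, the second chaos is a boundary term. Indeed $|\nabla f|^2-f^2=\operatorname{div}(f\nabla f)$, and the total variation of $\varphi_R$ is $O(R)$. Integration by parts and Minkowski's inequality give
\begin{equation}\label{second}
\|\proj_2\cL(\varphi_R)\|_{L^2}\ll R=o(\sigma).
\end{equation}

\subsubsection{Analysis of the fourth chaotic projection}
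Put $\xi_u=|a_u|^2-1$. With $u^2$ denoting the complex square, define
\[
W_\alpha=\frac1{\sqrt N}\sum_{u\in\alpha\cap\Lambda}u^2\xi_u,\qquad W=\sum_\alpha W_\alpha,\qquad Y=\frac12\Big(\sum_\alpha|W_\alpha|^2-|W|^2\Big).
\]
Note that $W$ does not depend on $R$ or $m$. The next result is proved in Section \ref{Study}.

\begin{Prop}\label{Four}
There are variables $X_\alpha(\varphi)$ in the fourth chaos, linear in $\varphi$, orthogonal to $Y$ and depending only on $\{a_u:u\in\alpha\}$, such that $X(\varphi)=\sum_\alpha X_\alpha(\varphi)$ satisfies
\begin{gather*}
\proj_4\cL(\varphi_R)=X(\varphi)+\frac{R^2\int\varphi}{16\sqrt2\,N}\,Y+o_{L^2}(\sigma),\\
\Var X(\varphi)=\frac{R^2\log R}{256\pi}\int\varphi^2+o(\sigma^2),\qquad\max_\alpha\Var X_\alpha(\varphi)=o(\sigma^2).
\end{gather*}
\end{Prop}

\subsubsection{Contribution of higher-order chaotic projections}
The following bound is proved in Appendix \ref{AppD}.

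\begin{Prop}\label{High}
For all $n\in S$ and $R\ge1$,
\[
\Var\sum_{q\ge6}\proj_q\cL(\varphi_R)\ll R^2\av{r^6}{R}.
\]
\end{Prop}

By Proposition \ref{Cons}(c), the right-hand side is $o(\sigma^2)$ in our setting.

\subsubsection{Finishing the proof}
Combining \eqref{second} with Propositions \ref{Four} and \ref{High}, we obtain
\begin{equation}\label{red}
\cL(\varphi_R)-\E\cL(\varphi_R)=X(\varphi)+\frac{R^2\int\varphi}{16\sqrt2\,N}\,Y+o_{L^2}(\sigma).
\end{equation}

Double arcs are invariant under $u\mapsto-u$, so the pairs $(X_\alpha(\varphi),W_\alpha)$ are independent. Moreover $\E|W_\alpha|^2=2\mu(\alpha)$. Hence $\sum_\alpha|W_\alpha|^2$ has mean $2$. By \eqref{hyp} and Proposition \ref{Cons}(d), its variance is $O(\sum_\alpha\mu(\alpha)^2)=o(1)$. Therefore
\begin{equation}\label{Y}
Y=1-\tfrac12|W|^2+o_{L^2}(1).
\end{equation}

Pass to a subsequence along which $g^2/(b^2+g^2)\to\theta$. By \eqref{hyp} and Proposition \ref{Four},
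\[
\sum_\alpha\E\Big[\sigma^{-4}X_\alpha(\varphi)^4+|W_\alpha|^4\Big]\longrightarrow0 .
\]
This is Lyapunov's condition for the vector $(X(\varphi)/\sigma,W)$. Its two components are uncorrelated, since they lie in different chaoses. Also $\E|W|^2=2$ and $\E W^2=2\int u^4d\mu\to0$. Thus
\[
\big(X(\varphi)/\sigma,\ W\big)\Law\big(\sqrt{1-\theta}\,\mathcal W(\varphi),\ W_\infty\big),
\]
where $W_\infty$ is a circular complex Gaussian variable, independent of $\mathcal W$, with $\frac12|W_\infty|^2$ distributed as $\cE$. By linearity in $\varphi$, the convergence holds jointly for finitely many test functions. By \eqref{hyp}, we also have $\E Y^2\to1$.

Since $X(\varphi)$ is orthogonal to $Y$, part (i) follows from \eqref{red}. Next take $\varphi=\one_{[0,1)^2}$ and $s=1$, for which $b=o(g)$. Then \eqref{red} and \eqref{Y} give
\[
\widetilde L_n=1-\tfrac12|W|^2+o_{L^2}(1).
\]
Together with \eqref{red}, \eqref{Y} and the joint convergence above, this proves (ii) and (iii). \qed

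\begin{proof}[Proof of Corollary \ref{Disc}]
Take $\varphi$ to be the indicator of the unit disc. The ratio of the global to the local term in Theorem \ref{Main}(i) is $\pi^2R^2/(2N^2\log R)$, which tends to $\pi^2c^2/2$. This gives the first assertions.

On $S'$ we have $N=(\log n)^{A_0+o(1)}$. So $c=0$ in case (i) and $c=\infty$ in case (ii). For (iii), consider the two sets
\[
\{n\in S':\pm(\log\Nn-A_0\log\log n)>(\log\log n)^{1/3}\}.
\]
Each has density $\frac12$ by \eqref{EK}. We have $c=0$ on the first and $c=\infty$ on the second.
\end{proof}

\subsection{Complete study of the fourth chaotic component}\label{Study}

\subsubsection{Explicit form}
Write $\widehat{\varphi_R}(\xi)=\int\varphi_R(x)e^{i\xi\cdot x}dx$. Let $\cU\subset\Lambda^4$ be invariant under permutations and under $\bu\mapsto-\bu$, and put
\[
F[\cU]=\frac1{32\sqrt2\,N^2}\sum_{\bu\in\cU}P(\bu)\,\widehat{\varphi_R}(\Sigma\bu)\,\wick{a_{u_1}a_{u_2}a_{u_3}a_{u_4}}\,,
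\]
where
\[
P(\bu)=2+\frac23\sum_{i<j}u_i\cdot u_j-\frac13\sum_{\{ij|kl\}}(u_i\cdot u_j)(u_k\cdot u_l).
\]
The last sum runs over the three pairings of $\{1,2,3,4\}$. By \eqref{chaos} and \eqref{h24}, we have $\proj_4\cL(\varphi_R)=F[\Lambda^4]$.

By Wick's formula, disjoint sets $\cU$ give orthogonal variables, and
\begin{equation}\label{varF}
\Var F[\cU]=\frac3{256N^4}\sum_{\bu\in\cU}P(\bu)^2\,|\widehat{\varphi_R}(\Sigma\bu)|^2 .
\end{equation}
A direct computation gives
\begin{equation}\label{Pdeg}
P(u,-u,v,-v)=\frac{1-2(u\cdot v)^2}3=-\frac13\operatorname{Re}(u^2\bar v^2).
\end{equation}
Finally, with $A_\varphi(y)=\int\varphi(x)\varphi(x+y)\,dx$, every double arc satisfies
\begin{equation}\label{phys}
\frac1{N^4}\sum_{\bu\in\alpha^4}|\widehat{\varphi_R}(\Sigma\bu)|^2=R^2\int A_\varphi(y/R)\,r_\alpha(y)^4\,dy .
\end{equation}

\subsubsection{Proof of Proposition \ref{Four}}
Set $X_\alpha(\varphi)=F[\alpha^4]$. Then
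\[
F[\Lambda^4]=X(\varphi)+F[\cD\setminus\cS_m]+F[\cO_m].
\]

A quadruple in $\cD\setminus\cS_m$ is specified by one of three pairings and by an ordered pair $(u,v)$ of points in different double arcs. Its Wick product is $\xi_u\xi_v$. Hence, by \eqref{Pdeg},
\[
F[\cD\setminus\cS_m]=-\frac{R^2\int\varphi}{32\sqrt2\,N}\sum_{\alpha\ne\alpha'}\operatorname{Re}\big(W_\alpha\overline{W_{\alpha'}}\big)=\frac{R^2\int\varphi}{16\sqrt2\,N}\,Y .
\]
In particular $Y$ is orthogonal to every $X_\alpha(\varphi)$.

Now use \eqref{varF}, \eqref{phys} for the whole circle, and Proposition \ref{Cons}(b). They give
\[
\Var F[\cU]\ll\sigma^2\int\varphi^2
\]
for all $\cU$, uniformly over $\varphi$ supported in a fixed ball. By approximation in $L^2(\R^2)$, it therefore suffices to prove the remaining claims for $\varphi\in C_c^\infty$.

For such $\varphi$ we have $|\widehat{\varphi_R}(\xi)|^2\ll R^4(1+R^2|\xi|^2)^{-3/2}$, so $\Var F[\cU]\ll R^2Q_R(\cU)$. Proposition \ref{Cons}(a),(b) then gives
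\[
\Var F[\cO_m]=o(\sigma^2),\qquad\max_\alpha\Var X_\alpha(\varphi)=o(\sigma^2).
\]

It remains to evaluate $\Var X(\varphi)$. Let $\bu\in\alpha^4$. If each of the two arcs of $\alpha$ contains two entries of $\bu$, then $P(\bu)=-\frac13+O(1/m)$ by \eqref{Pdeg} with $v=u$. Otherwise $|\Sigma\bu|\ge1$ for large $m$. The quadruples of this second kind contribute $O(R)$ in total to \eqref{varF} and \eqref{phys}. By Proposition \ref{Cons}(a),
\[
\Var X(\varphi)=\frac3{256}\Big(\frac19+o(1)\Big)R^2\Big(\frac3\pi A_\varphi(0)\log R+o(\tau_R)\Big)+O(R).
\]
Since $A_\varphi(0)=\int\varphi^2$, this is the stated formula. \qed

\begin{Rem}\label{Lower}
For arbitrary $n$, apply \eqref{varF} to the quadruples of $\cD$ with $v\ne\pm u$. We have
\[
\sum_{u,v\in\Lambda}\big(\operatorname{Re}u^2\bar v^2\big)^2=\frac{N^2}2\Big(1+\Big|\int u^4d\mu\Big|^2\Big)\ge\frac{N^2}2 .
\]
It follows that $\Var\cL(\varphi_R)\ge(1-4/N)\,R^4(\int\varphi)^2/(512N^2)$.
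\end{Rem}

\appendix

\section{Proof of Proposition \ref{Cons}}\label{AppA}
Put $\widetilde J_\alpha(y)=J(y)\one_\alpha(y/|y|)$, so that $\sum_\alpha\widetilde J_\alpha^4=J^4$.

\begin{Lem}\label{Bessel}
For all $m\ge1$,
\[
\sum_{\alpha\in\cA_m}\int_{\R^2}(J_\alpha-\widetilde J_\alpha)^4\,dy\ll\log(2m).
\]
\end{Lem}

\begin{proof}
We may assume $m\ge2$. Let $d$ be the angular distance from $y/|y|$ to the endpoints of $\alpha$. Up to sign, $J_\alpha(y)-\widetilde J_\alpha(y)$ is the integral of $e^{iu\cdot y}$ over $\alpha$ or over its complement, whichever does not contain the stationary points $\pm y/|y|$. By van der Corput's lemma it is
\[
O\big(\min(|y|^{-1/2},(|y|d)^{-1})\big).
\]
The angular integral of its fourth power is therefore $O(|y|^{-5/2})$. So the region $|y|\ge m^2$ contributes $O(1/m)$ for each $\alpha$.

For the region $|y|\le m^2$, the positivity in \eqref{FT} gives
\[
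\sum_\alpha\av{J_\alpha^4}{m^2}\le\av{J^4}{m^2}\ll\log m .
\]
The same bound holds for $\widetilde J_\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Cons}]
By passing to subsequences we may treat the ranges of $R$ separately.

Suppose first that $R\le R_*$. Then $m\to\infty$ and $\log m=o(\log R)$. For $F\ge0$, the quantity $\av{F}{R}$ increases with $R$. Hence (G1), (G2) and Lemma \ref{Bessel} give
\[
\sum_\alpha\av{(r_\alpha-\widetilde J_\alpha)^4}{R}=o(\log R).
\]
Also $\av{\widetilde J_\alpha^4}{R}=\av{J^4}{R}/m$. Part (a) now follows from H\"older's inequality and \eqref{J4}, with errors $o(\log R)$. In particular $Q_R(\cS_m)\sim\frac3\pi\log R$.

If $R\le N$, then (G1) and (G2) also give $\av{\Delta^4}{R}=o(\log R)$. Thus $\av{r^4}{R}\sim\frac3\pi\log R$, and
\[
Q_R(\cO_m)\le\av{r^4}{R}-Q_R(\cS_m)=o(\log R).
\]
If $N\le R\le R_*$, then $Q_R(\cO_m)=o(\tau_R)$ by (G3).

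Suppose now that $R\ge R_*$. By \eqref{mono} and the case $R=R_*$,
\[
Q_R(\cS_m)+Q_R(\cO_m)\le\frac{R^2}{R_*^2}\,o\big((\log N)^2\big)=o(R^2/N^2).
\]
In this range $\log R=o(\tau_R)$, so (a) and the first part of (b) hold again. The second part of (b) follows in all ranges, because $Q_R(\cD)\le6\pi R^2/N^2$.

By (G4), we have $\av{r^6}{R_*}\ll1$. Monotonicity and \eqref{mono} then give $\av{r^6}{R}\ll1+R^2/R_*^2$, which proves (c).

Finally, $r$ and $J$ are $1$-Lipschitz. So (G1) with $m=1$ implies $r\to J$ pointwise, and (d) follows from L\'evy's continuity theorem.
\end{proof}

\section{A random model for the lattice points}\label{AppB}
Let $\Lambda_0=-\Lambda_0$ be a set of $N_0$ points on the unit circle, at mutual distance at least $\psi$. Let $\Theta_1,\dots,\Theta_k$ be independent uniform angles. In this appendix
\begin{equation}\label{model}
\Lambda=\big\{v\,e^{i\epsilon\cdot\Theta}:v\in\Lambda_0,\ \epsilon\in\{\pm1\}^k\big\},\qquad N=2^kN_0,
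\end{equation}
and $\E$ denotes expectation over $\Theta$. The $N$ points are almost surely distinct, and the definitions of Section \ref{Sec2} apply to them.

We assume that $\psi^{-1}\le(3\log N)^5$ and let $N\to\infty$. Then $N_0=N^{o(1)}$, and
\[
K:=2^{k-1}=\frac{N}{2N_0}=N^{1-o(1)} .
\]
All estimates are uniform in $\Lambda_0$.

\subsection{Fourth and sixth moments}

\begin{Lem}\label{Mom}
Uniformly for $1\le R\le R_*$, $m\ge1$ and $\alpha\in\cA_m$,
\[
\E\av{\Delta_\alpha^4}{R}\le\frac{6\pi R^2}{m^2N^2}+O(N^{-1/20}).
\]
Moreover, $\E\av{\Delta^6}{R_*}\ll N^{-1/4}$.
\end{Lem}

\begin{proof}
Fix $y$, and choose one representative from each of the $K$ pairs $\pm\epsilon$. Then
\[
\Delta_\alpha(y)=\frac1K\sum_\epsilon H(\epsilon\cdot\Theta),
\]
where $H=G-J_\alpha(y)$ and
\[
G(t)=\frac1{2N_0}\sum_{v\in\Lambda_0}\sum_\pm\one_\alpha(ve^{\pm it})\exp\big(i\,y\cdot ve^{\pm it}\big).
\]
The function $H$ is real, with $|H|\le2$, $\widehat H(0)=0$ and $\|H\|_2\le1$. Its Fourier coefficients are oscillatory integrals over a bounded number of intervals. At each point, the second or the third derivative of the phase has size $\gg|y|$. So van der Corput's lemma gives
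\[
\beta:=\sup_j|\widehat H(j)|\ll(1+|y|)^{-1/3}.
\]

\emph{The $L^2$ norm.} Expand $\|G\|_2^2$. The diagonal terms contribute $1/(2N_0m)$. An off-diagonal term has phase $a\cos(t-t_0)$, so it is $O((1+a)^{-1/2})$. If the two signs agree, then $a=|y||v-v'|\ge\psi|y|$. If they differ, then
\[
a=|\bar yv-y\bar v'|=2|y|\,|\sin(\arg y-t_1)|,
\]
with $t_1$ depending only on $v$ and $v'$. Therefore
\begin{equation}\label{L2}
\frac{\|H\|_2^2}K\le\frac1{mN}+\frac{\kappa(y)}K,
\end{equation}
where $\kappa$ is a function with
\[
\av{\kappa^2}{R}\ll N_0^2R\big(\psi^{-1}+\log 2R\big)\le RN^{o(1)}.
\]

\emph{Linear relations.} For a tuple $(\epsilon^1,\dots,\epsilon^p)$ let $\cK=\{c\in\Z^p:\sum_ic_i\epsilon^i=0\}$. Then
\begin{equation}\label{rel}
\E\prod_{i=1}^pH(\epsilon^i\cdot\Theta)=\sum_{c\in\cK}\prod_{i=1}^p\widehat H(c_i).
\end{equation}
Strictly speaking, we apply this identity to the Fej\'er means of $H$ and pass to the limit in the resulting bounds. The expectation vanishes if some coordinate is identically zero on $\cK$.

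A subspace of dimension $\rho$ contains at most $2^\rho$ sign vectors, because $\rho$ suitable coordinates determine its elements. This has two consequences. First, any three distinct representatives are linearly independent. Second, for $p\le6$ there are $O(K^\rho)$ tuples of rank $\rho$. Indeed, the $k$ columns of the $p\times k$ matrix formed by the tuple lie in one of boundedly many $\rho$-dimensional subspaces of $\R^p$.

\emph{The fourth moment.} Only three kinds of tuples contribute:
\begin{itemize}
\item four equal representatives;
\item two distinct pairs of equal representatives;
\item four distinct representatives with $\cK=\Z c$, where every $c_i\neq0$.
\end{itemize}
In the last case \eqref{rel} is at most $\beta^2$, by the Cauchy--Schwarz inequality. By Sperner's theorem, the hyperplane $c^\perp\subset\R^4$ contains at most $\binom42=6$ sign vectors. So there are $O(6^k)$ tuples of this kind. Using \eqref{L2}, we get
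\[
\E\Delta_\alpha(y)^4\le3\Big(\frac1{mN}+\frac{\kappa(y)}K\Big)^2+O\Big(K^{-3}+(3/8)^k(1+|y|)^{-2/3}\Big).
\]
Now integrate, using $\av{1}{R}=2\pi R^2$ and $R\le N^{1+o(1)}$. The terms involving $\kappa$ or $K^{-3}$ contribute at most $N^{-1/2+o(1)}$. The last term contributes at most $N^{4/3-\log_2(8/3)+o(1)}$. Since $\log_2(8/3)-\frac43>0.08$, the first bound follows.

\emph{The sixth moment.} We may assume that no coordinate vanishes identically on $\cK$, which excludes rank $6$. Tuples of rank at most $3$ contribute $O(K^{-3})$ to $\E\Delta(y)^6$. For rank $5$ we have $\cK=\Z c$ with every $c_i\ne0$, so \eqref{rel} is at most $\beta^4$.

For rank $4$, the lattice $\cK$ has rank $2$. No five coordinates are proportional on $\cK$, since otherwise some relation would involve a single $\epsilon^i$. After relabelling, we may therefore assume that both $c\mapsto(c_1,c_2)$ and $c\mapsto(c_3,c_4)$ are injective on $\cK$. The Cauchy--Schwarz inequality then bounds \eqref{rel} by $\beta^2$. Thus
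\[
\E\Delta(y)^6\ll K^{-3}+K^{-2}(1+|y|)^{-2/3}+K^{-1}(1+|y|)^{-4/3}.
\]
Integrating gives $\E\av{\Delta^6}{R_*}\le N^{-1/3+o(1)}$.
\end{proof}

\subsection{The model is good}

\begin{Prop}\label{ModelGood}
With probability $1-o(1)$, the set \eqref{model} satisfies {\rm(G1)--(G4)} with the right-hand sides divided by two.
\end{Prop}

\begin{proof}
Conditions (G1), (G2) and (G4) follow from Lemma \ref{Mom} and Markov's inequality. In particular, the left-hand side of (G2) has bounded expectation.

For (G3), let $m=m_*$ and $N\le R\le R_*$, and put $\omega=\tau_R^{3/4}(\log\log N)^{1/4}$. We estimate the expectation of the \emph{non-negative} variable
\begin{equation}\label{incl}
Q_R(\cO_m)=\av{r^4}{R}-Q_R(\cS_m)-Q_R(\cD)+Q_R(\cD\cap\cS_m).
\end{equation}

Write $r=F_1+F_2$, where
\[
F_1=J\,\one_{|y|\le N}+\Delta\,\one_{|y|>N},\qquad F_2=\Delta\,\one_{|y|\le N}+J\,\one_{|y|>N}.
\]
By Lemma \ref{Mom} and the decay of $J$,
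\[
\E\av{F_1^4}{R}\le\av{J^4}{R}+\frac{6\pi R^2}{N^2}+o(1),\qquad\E\av{F_2^4}{R}\ll\log\log N .
\]
Minkowski's inequality gives
\[
\E\av{r^4}{R}\le\av{J^4}{R}+\frac{6\pi R^2}{N^2}+O(\omega).
\]

By Lemmas \ref{Bessel} and \ref{Mom}, we have $\E\sum_\alpha\av{(r_\alpha-\widetilde J_\alpha)^4}{R}\ll\log\log N$. Hence
\[
\E\,Q_R(\cS_m)\ge\av{J^4}{R}-O(\omega).
\]

Next, $Q_R(\cD)=6\pi R^2/N^2+o(1)$. Finally, the angles $\epsilon\cdot\Theta$ of distinct representatives are pairwise independent. Thus $\E\mu(\alpha)^2\le m^{-2}+K^{-1}$, and
\[
\E\,Q_R(\cD\cap\cS_m)\le\frac{6\pi R^2}{N^2}\sum_\alpha\E\mu(\alpha)^2\ll1 .
\]

The main terms in \eqref{incl} cancel, leaving
\[
\E\,Q_R(\cO_m)\ll\omega\ll\tau_R\Big(\frac{\log\log N}{\log N}\Big)^{1/4}.
\]
Apply Markov's inequality at the $O(\log\log N)$ values $R=2^jN\le R_*$. With probability $1-o(1)$, we have $Q_R(\cO_m)\le\frac18\tau_R(\log N)^{-1/5}$ at all of them. By \eqref{mono}, $Q_{R'}\le4Q_R$ for $R\le R'\le2R$. This covers the whole range.
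\end{proof}

\section{Proof of Theorem \ref{Arith}}\label{AppC}
Call a rational prime \emph{split} if it is $1$ modulo $4$. We use two classical results.

Landau's theorem states that $\#S(X)\asymp X/\sqrt{\log X}$. Let $n$ be uniform in $S(X)$ and let $d$ be a product of split primes. If $d\mid n$, then $n/d\in S$. Hence
\begin{equation}\label{div}
\mathbb P(d\mid n)\ll\frac1d\quad\text{for }d\le\sqrt X,\qquad\mathbb P(d\mid n)\ll\frac{\sqrt{\log X}}d\quad\text{for all }d .
\end{equation}

Kubilius's theorem \cite{Kub} concerns Gaussian primes $\varpi$. It states that, for an absolute $c>0$ and uniformly in $0\le t_1<t_2\le2\pi$,
\begin{equation}\label{Kub}
\#\{\varpi:|\varpi|^2\le x,\ t_1\le\arg\varpi<t_2\}=\frac{2(t_2-t_1)}\pi\operatorname{Li}(x)+O\big(xe^{-c\sqrt{\log x}}\big).
\end{equation}

Set
\[
z=\exp\big((\log\log X)^3\big),\qquad\psi=(\log\log X)^{-5},\qquad\delta=(\log X)^{-10}.
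\]
Let $n_0$ be obtained from $n$ by removing all split prime factors larger than $z$, and put $\Lambda_0=\Lambda_{n_0}/\sqrt{n_0}$.

\subsection{Small primes}

\begin{Lem}\label{Sep}
For all but $o(\#S(X))$ integers $n\in S(X)$, the points of $\Lambda_0$ are at mutual distance at least $\psi$.
\end{Lem}

\begin{proof}
Let $n'$ be the part of $n_0$ composed of split primes. By \eqref{div} and Mertens' estimate, $\E\log n'\ll\log z$. So, with probability $1-o(1)$,
\[
n'\le D:=\exp\big((\log\log X)^4\big).
\]

By unique factorisation, the ratio of two points of $\Lambda_0$ has the form $i^a\zeta/\bar\zeta$, where $\zeta\in\Z[i]$ and $|\zeta|^2$ divides $n'$. Suppose the two points are distinct and at distance less than $\psi$. Then $\arg\zeta$ is within $\psi$ of a multiple of $\pi/4$, but is not such a multiple.

There are $O(\psi T^2)$ Gaussian integers of this kind with $|\zeta|\le T$. Indeed, after multiplication by a unit and possibly by $1+i$, they satisfy $1\le|\operatorname{Im}\zeta|\le2\psi\operatorname{Re}\zeta$. By \eqref{div}, the probability that one of them has $|\zeta|^2\le D$ and $|\zeta|^2\mid n'$ is
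\[
\ll\sum_\zeta|\zeta|^{-2}\ll\psi\log D=o(1).\qedhere
\]
\end{proof}

\subsection{Large primes}
Partition $(z,\infty)$ into intervals of the form $(x,(1+\delta)x]$. A \emph{box} is a set
\[
\{n_0p_1\cdots p_k:\ p_j\in I_j\text{ a split prime}\},
\]
where $n_0\in S$ has no split prime factor above $z$, and $I_1,\dots,I_k$ are distinct intervals of the partition. Different boxes are disjoint. Both $N$ and $\Lambda_0$ are constant on a box.

If $n\in S(X)$ lies in no box, then it is divisible by $pp'$ for primes $z<p\le p'\le(1+\delta)p$. There are $O(X(\delta\log X+1/z))$ such $n$. Two elements of a box meeting $[1,X]$ have ratio $1+O(\delta\log X)$. So the boxes that are only partly contained in $[1,X]$ account for $O(\delta X\log X)$ further elements of $S(X)$. Both quantities are $o(\#S(X))$.

By \eqref{EK} and Lemma \ref{Sep}, it remains to consider the boxes contained in $[1,X]$ for which
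\[
(\log X)^{1/3}\le N\le\log X
\]
and $\Lambda_0$ is $\psi$-separated. These satisfy the assumptions of Appendix \ref{AppB}. We show that a proportion $1-o(1)$ of each such box is good, uniformly over the boxes.

To sample $n$ uniformly from the box, choose independently for each $j$ a uniform Gaussian prime $\varpi_j$ whose norm is a split prime in $I_j$. By unique factorisation, $\Lambda_n/\sqrt n$ is the set \eqref{model} with $\Theta_j$ replaced by $\arg\varpi_j$.

Let $x\ge z$ be the left endpoint of $I_j$. By \eqref{Kub}, the distribution function of $\arg\varpi_j$ differs from the uniform one by
\[
O\big(\delta^{-1}e^{-c\sqrt{\log x}}\log x\big),
\]
which is at most $\delta$ for large $X$. The quantile coupling therefore gives independent uniform angles $\Theta_j$ with $|\Theta_j-\arg\varpi_j|\le2\pi\delta$. Corresponding points of $\Lambda_n/\sqrt n$ and of the model are then at distance at most $2\pi k\delta\le N^{-9}$.

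Each point of the model is uniformly distributed. The partitions $\cA_m$ with $m\le m_*$ have $O((\log N)^4)$ endpoints in total. So, with probability $1-o(1)$, no point of the model is within $N^{-9}$ of an endpoint.

On this event, corresponding points lie in the same double arcs. The correspondence also respects antipodes, so it preserves the sets $\cO_m$. Each $r_\alpha(y)$ changes by at most $N^{-9}|y|$. Consequently every left-hand side in (G1)--(G4) changes by $O(m_*R_*^3N^{-9})=O(N^{-5})$. By Proposition \ref{ModelGood}, the level $n$ is good with probability $1-o(1)$. \qed

\section{Proof of Proposition \ref{High}}\label{AppD}
Tile the plane by squares $B$ of side $\frac12$. For $|y|\le1$ we have
\[
0<r(y)\le1-\frac13\int(u\cdot y)^2\mu(du)=1-\frac{|y|^2}6 .
\]
Conditioning $f$ to vanish at two points can only decrease $\E|\nabla f|^2$. So the Kac--Rice formula \cite[Theorem 6.9]{AW} gives, uniformly in $n$,
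\begin{equation}\label{loc}
\E\,\cL(\one_B)^2\le\iint_{B\times B}\frac{dx\,dx'}{2\pi\sqrt{1-r(x-x')^2}}\ll1 .
\end{equation}

Let $\rho(y)$ be the operator norm of the cross-covariance of $(f,\sqrt2\nabla f)$ at separation $y$. Let $\rho_{BB'}$ be its supremum over $B-B'$, and put $V_B=\sum_{q\ge6}\proj_q\cL(\varphi_R\one_B)$. We claim that
\[
|\Cov(V_B,V_{B'})|\ll\rho_{BB'}^6 .
\]
If $\rho_{BB'}\le\frac12$, this follows from \eqref{chaos}, \eqref{geb} and the boundedness of $\|h_q\|_{L^2}$, by summing a geometric series. If $\rho_{BB'}>\frac12$, it follows from \eqref{loc} and the Cauchy--Schwarz inequality.

There are $O(R^2)$ squares meeting the support of $\varphi_R$, at mutual distance $O(R)$. The function $\rho$ is controlled by the derivatives of $r$ of order at most two. The local Sobolev embedding $W^{1,6}\subset L^\infty$ therefore gives
\[
\Var\sum_BV_B\ll R^2\sum_{|\gamma|\le3}\av{|\partial^\gamma r|^6}{R}.
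\]
Finally, $\partial^\gamma r$ has the same frequencies as $r$, with coefficients of no larger modulus. Expanding the sixth power and using the positivity in \eqref{FT}, we get $\av{|\partial^\gamma r|^6}{R}\le\av{r^6}{R}$. \qed

\end{document}
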